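\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\age}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\CC}{\mathfrak C}
\newcommand{\sg}{\mathfrak S}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problems}[theorem]{Problems}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Relational structures with polynomial growth:\\
which functions are profiles?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pouzet and Thi\'ery proved that the profile of a relational structure with a
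finite monomorphic decomposition of dimension $k$ has generating series
$P(Z)/((1-Z)\cdots(1-Z^k))$, with $P\in\Z[Z]$ and $P(1)\ne0$. We show that
the remainder of $P$ modulo $1-Z^k$ has non-negative coefficients, and that
there is no further restriction: up to finitely many terms, every such
series comes from such a structure.

The realization is exact for all non-decreasing functions of this form with
$1\le\varphi(n)\le2^n$, and the bound $2^n$ cannot be raised for any $n$. We
obtain a description of the same kind without a monomorphic decomposition,
and deduce the complete list of the polynomially bounded profiles of infinite
hereditary classes of finite signature.

\medskip\noindent\textbf{Keywords:} Relational structure, profile,
monomorphic decomposition, Hilbert series, quasi-polynomial, hereditary class.
\end{abstract}

\section*{Introduction}

The \emph{profile} $\varphi_R$ of a relational structure $R$ gives, for each
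$n$, the number of isomorphism types of $n$-element restrictions of $R$. Most
theorems on profiles are necessary conditions. The profile of an infinite
structure does not decrease, and its growth has jumps; see the
survey~\cite{Pou}. The main theorem of Pouzet and Thi\'ery~\cite{PT} says that,
when $R$ has a finite monomorphic decomposition, the generating series of
$\varphi_R$ is rational with an explicit denominator. Our purpose is to
strengthen that theorem to a necessary and sufficient condition.

Two things are needed. The first is a positivity property of the numerator
(Theorem~\ref{thm.positive}). From dimension three on, it does not follow
from the theorem of~\cite{PT} and monotonicity. The second is a construction
of a structure with a prescribed profile. Together they give our main result,
Theorem~\ref{thm.main}.

The construction also realizes, up to finitely many values, every positive
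non-decreasing integer-valued quasi-polynomial. This is a converse to the
conjecture of~\cite{PT} that a polynomially bounded profile is eventually a
quasi-polynomial when the signature is bounded or the kernel finite. Cases of
that conjecture were treated in~\cite{BBSS} for graphs, in~\cite{BP} for
tournaments, in~\cite{OP} for ordered structures and in~\cite{FT} for
permutation groups. Our description requires the general case, so we include
a proof. For hereditary classes, counted up to isomorphism, the outcome is
the following.

\begin{theorem}\label{thm.hereditary}
A polynomially bounded function $\varphi:\N\to\N$ is the profile of an
infinite hereditary class of finite structures of some finite signature if
and only if $\varphi(0)=1$, $\varphi$ never vanishes, and $\varphi$ is
eventually a non-decreasing quasi-polynomial.
\end{theorem}

The closest realization result that we know of is in~\cite{Pou}, and concerns
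non-decreasing functions with $1\le\varphi(n)\le n+1$. When $\varphi$ is
unbounded, the structures used there have unbounded signature and infinite
kernel. The analogous question for Hilbert series of graded modules is studied
in~\cite{MU,KMU}, and we borrow from that theory the use of sums of fractions
with non-negative numerators. The answer for profiles is different
(Example~\ref{ex.excluded}). The numerators of eventually non-decreasing
quasi-polynomials are described in~\cite{BOP}.

Section~\ref{sec.results} contains the definitions and statements. The
positivity property is proved in Section~\ref{sec.positive}, and the
construction occupies Section~\ref{sec.construction}.
Section~\ref{sec.general} deals with structures having no finite monomorphic
decomposition and with Theorem~\ref{thm.hereditary}.
Section~\ref{sec.optimal} shows that the bound $2^n$ is optimal. Some examples
are collected in Appendix~\ref{sec.examples}.

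\section{The possible profiles}\label{sec.results}

\subsection{Profiles and monomorphic decompositions}

We follow the terminology of~\cite{PT}. Let $R=(E,(\rho_i)_{i\in I})$ be a
relational structure, with relations of positive arity. Its signature is
\emph{finite} if $I$ is finite, and \emph{bounded} if the arities are bounded.
A \emph{local isomorphism} is an isomorphism between restrictions of $R$. The
\emph{type} of a finite set $A\subseteq E$ is the isomorphism type of
$R_{\restriction A}$. These types, ordered by embeddability, form the
\emph{age} $\age(R)$. The \emph{kernel} consists of the points whose deletion
changes the age. All profiles are assumed to take finite values. We write
\[
 \HH_\varphi:=\sum_{n\ge0}\varphi(n)Z^n,\qquad \HH_R:=\HH_{\varphi_R},\qquad
 D_j:=(1-Z)\cdots(1-Z^j),\qquad D_0:=1 .
\]
More generally, the \emph{series} of a set of types counts its members by size.

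A partition of $E$ is a \emph{monomorphic decomposition} if the type of a
finite set depends only on the sizes of its traces on the blocks. There is a
coarsest one~\cite[Proposition~1.6]{PT}. Its blocks are the \emph{components}
of $R$. We say that $R$ has \emph{dimension $k$} if it has finitely many
components, exactly $k$ of which are infinite. Throughout, $k\ge1$.

\begin{theorem}[{Pouzet and Thi\'ery \cite[Theorem~1.7]{PT}}]\label{thm.PT}
If $R$ has dimension $k$, then $\HH_R=P/D_k$ with $P\in\Z[Z]$ and $P(1)\ne0$.
\end{theorem}

We also use Cameron's theorem that the element $e$ of the age algebra is not a
zero divisor (\cite{Cam}, \cite[Theorem~1.4]{PT}), in the following form.

\begin{theorem}\label{thm.cameron}
Let $R$ be infinite and $n\le n'$. Send a rational-valued function $u$ on the
types of size $n$ to the function on the types of size $n'$ whose value at the
type of $A$ is the sum of $u$ over the $n$-element subsets of $A$. This linear
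map is injective. In particular, $\varphi_R$ is non-decreasing.
\end{theorem}

\subsection{A positivity condition}

Call a series \emph{$k$-admissible} if it equals $P/D_k$, where
$P=\sum_ip_iZ^i\in\Z[Z]$ and the $k$ integers
\begin{equation}\label{eq.sums}
 \sum_{i\equiv r\ (\mathrm{mod}\ k)}p_i\qquad(0\le r<k)
\end{equation}
are non-negative and not all zero. These integers are the coefficients of the
remainder of $P$ modulo $1-Z^k$. A function $\varphi$ is $k$-admissible if
$\HH_\varphi$ is. Changing finitely many values of $\varphi$ adds a multiple of
$D_k$ to $P$, and so does not affect admissibility.

\begin{theorem}\label{thm.positive}
If $R$ has dimension $k$, then
\[
 \HH_R=\sum_{j=0}^k\frac{P_j}{D_j}\qquad
 \text{with }P_0,\dots,P_k\in\N[Z]\text{ and }P_k\neq0 .
\]
In particular, $\varphi_R$ is $k$-admissible.
\end{theorem}

\subsection{The characterization}

\begin{theorem}\label{thm.main}
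Let $\varphi:\N\to\N$ satisfy $1\le\varphi(n)\le2^n$ for all $n$.
\begin{enumerate}[(a)]
\item $\varphi$ is the profile of a structure of dimension $k$ if and only if
 it is non-decreasing and $k$-admissible.
\item If $\varphi$ is polynomially bounded, it is the profile of an infinite
 structure with bounded signature or finite kernel if and only if it is
 non-decreasing and eventually a quasi-polynomial.
\item $\varphi$ is the profile of an infinite structure if and only if it is
 non-decreasing.
\end{enumerate}
In (a) and (b) the structure can be chosen with finite signature and finite
kernel.
\end{theorem}

In (a) and (b) the bound $2^n$ concerns only finitely many values. The eventual
behavior is therefore described with no side condition.

\begin{corollary}\label{cor.eventual}
A function $\varphi:\N\to\N$ agrees for large $n$ with
\begin{enumerate}[(a)]
\item the profile of a structure of dimension $k$ if and only if it is
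 $k$-admissible;
\item a polynomially bounded profile of an infinite structure with bounded
 signature or finite kernel if and only if it is eventually a positive
 non-decreasing quasi-polynomial.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm.main} is false under any weaker upper bound, by the next
result.

\begin{proposition}\label{prop.optimal}
If $R$ is infinite and $\varphi_R(n)>2^n$, then $\varphi_R(2n)>\varphi_R(n)$.
\end{proposition}

Indeed, fix $n\ge1$ and $k$. Take a $k$-admissible function which is eventually
non-decreasing and larger than $2^n$. Replace its values by $1$ below $n$, and
by $2^n+1$ on a sufficiently long interval starting at $n$. The result is
non-decreasing and $k$-admissible, and exceeds the bound only at $n$. It is not
the profile of any infinite structure.

Thus initial values above $2^n$ obey further constraints, which we do not
determine. Also, the arities in our construction depend on $\varphi$. This
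leaves two questions open.

\begin{problems}
If the profile of an infinite structure is $k$-admissible, is it always exactly
the profile of a structure of dimension $k$? Which $k$-admissible functions
occur for a given bound on the arities?
\end{problems}

\section{Proof of Theorem~\ref{thm.positive}}\label{sec.positive}

Let $R$ have dimension $k$ and $c$ components. Let $E_1,\dots,E_k$ be the
infinite components and $F$ the union of the finite ones. A finite set $A$ is
\emph{$d$-full} if $F\subseteq A$ and $|A\cap E_i|\ge d$ for all $i$. Its
\emph{vector} is $(|A\cap E_i|)_{i\le k}$. Let $\mathcal F_d(R)$ be the set of
types of $d$-full sets.

We use three facts from~\cite[2.13--2.15]{PT}. Isomorphisms map components onto
components. The non-empty traces of the components of $R$ on a set $A$ form a
monomorphic decomposition of $R_{\restriction A}$. Finally, there is $d_0$ such
that these traces are the components of $R_{\restriction A}$ whenever $A$ is
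$d_0$-full. We may assume that $d_0>|F|$.

\begin{lemma}\label{lem.full}
There is a subgroup $G$ of $\sg_k$ such that, for all large $d$:
\begin{enumerate}[(i)]
\item $\mathcal F_d(R)$ is a final segment of $\age(R)$;
\item two $d$-full sets have the same type if and only if their vectors lie in
 the same $G$-orbit;
\item the series of $\mathcal F_d(R)$ is $Q/D_k$ for some non-zero $Q\in\N[Z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be $d$-full, with $d\ge d_0$, and let $f:A\to A'$ be a local isomorphism.
Then $R_{\restriction A'}$ has $c$ components. The traces on $A'$ of the $c$
components of $R$ refine them, hence coincide with them. Exactly $k$ of these
traces have more than $|F|$ elements, and they can only be the sets
$A'\cap E_i$. The others have $|F|$ elements in total. Hence $A'$ is $d$-full,
which proves (i). Moreover $f(A\cap E_i)=A'\cap E_{g(i)}$ for some $g\in\sg_k$.
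We say that $f$ \emph{induces} $g$.

For $g\in\sg_k$, let $N_g\subseteq(d_0+\N)^k$ be the set of vectors of the
$d_0$-full domains of local isomorphisms inducing $g$. Restricting these maps
shows that $N_g$ is an initial segment of $(d_0+\N)^k$. Let $G$ be the set of $g$
with $N_g=(d_0+\N)^k$. If $g\notin G$, then $N_g$ is disjoint from $(d+\N)^k$ for
large $d$. So, for large $d$, two $d$-full sets with vectors $\mathbf n$ and
$\mathbf n'$ have the same type exactly when $\mathbf n'=g\mathbf n$ for some
$g\in G$. The identity is in $G$. Transitivity of isomorphism, applied to a
vector with distinct coordinates, shows that $G$ is closed under products. This
proves (ii).

By (ii), the series of $\mathcal F_d(R)$ is $Z^{|F|+kd}$ times the Hilbert series
of $\Q[x_1,\dots,x_k]^G$. Over the symmetric polynomials, this ring is a graded
direct summand of the finitely generated free module $\Q[x_1,\dots,x_k]$. It is
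therefore free, which gives (iii).
\end{proof}

\begin{lemma}\label{lem.segments}
The series of every initial segment $\CC$ of $\age(R)$ has the form
$\sum_{j=0}^kP_j/D_j$ with $P_j\in\N[Z]$.
\end{lemma}

\begin{proof}
For each set with type in $\CC$, record the sizes of its traces on the $c$
components. This gives an initial segment of $\N^c$, which determines $\CC$. By
Dickson's lemma, initial segments of $\N^c$ satisfy the descending chain
condition. We may thus assume the result for all initial segments strictly
contained in $\CC$. We may also assume that $\CC$ is infinite.

Again by Dickson's lemma, an initial segment of $\N^c$ is a finite union of
boxes $\{\mathbf n:n_x\le b_x\text{ for all }x\}$, with $b_x\in\N\cup\{\infty\}$.
Hence $\CC=\age(R_1)\cup\dots\cup\age(R_t)$ for some restrictions $R_i$ of $R$.
We may suppose that none of these ages contains another and that $R_1$ is
infinite. Then $R_1$ has dimension $j$ for some $1\le j\le k$.

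For each $i>1$ choose a type in $\age(R_1)\setminus\age(R_i)$. For large $d$,
every member of $\mathcal F_d(R_1)$ embeds all the chosen types, and so lies in
no $\age(R_i)$ with $i>1$. By Lemma~\ref{lem.full}, $\mathcal F_d(R_1)$ is then a
non-empty final segment of $\CC$, with series $Q/D_j$ for some $Q\in\N[Z]$. The
induction hypothesis applies to its complement.
\end{proof}

Apply Lemma~\ref{lem.full} to $\mathcal F_d(R)$ and Lemma~\ref{lem.segments} to
its complement in $\age(R)$. This gives the decomposition in
Theorem~\ref{thm.positive}, with $P_k\ne0$. Since $D_k\HH_R\equiv P_k$ modulo
$1-Z^k$, the profile is $k$-admissible.\qed

\section{Structures with a prescribed profile}\label{sec.construction}

We prove here the ``if'' parts of Theorem~\ref{thm.main}. The plan is to write
$\HH_\varphi$ as the series of a bounded function plus fractions which start
near a large degree $t$. The multiplicities of these fractions are polynomial in
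$t$, and can be encoded on $O(\log t)$ points. All the encodings then fit inside
a finite set with about $t$ elements.

\subsection{Union-closed families}

Write $[b]:=\{1,\dots,b\}$. List the finite sets of positive integers as follows:
first $\emptyset$, then the others by increasing maximum, and those with the same
maximum by decreasing size. Let $\UU_M$ consist of the first $M$ sets. Then
$\UU_{2^b}$ is the power set of $[b]$. Each $\UU_M$ is closed under unions,
because if $\max U'\le\max U$, then $U\cup U'$ equals or precedes $U$. So every
set includes a largest member of $\UU_M$.

Let $\psi$ be non-decreasing with $1\le\psi(n)\le2^n$. Let $E$ consist of the
elements of the members of all the $\UU_{\psi(n)}$, together with infinitely many
other points. For each $n\ge1$ and each
$U\in\UU_{\psi(n)}\setminus\UU_{\psi(n-1)}$, let $\rho_U$ be the set of injective
$n$-tuples of $E$ in which every element of $U$ occurs. Denote by $R_\psi$ the
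structure formed by these relations.

\begin{lemma}\label{lem.bounded}
Two $n$-element sets have the same type in $R_\psi$ if and only if they include
the same largest member of $\UU_{\psi(n)}$. The profile of $R_\psi$ is $\psi$.
\end{lemma}

\begin{proof}
The relation $\rho_U$ is non-empty on an $n$-element set $A$ exactly when
$U\in\UU_{\psi(n)}$ and $U\subseteq A$. So the type determines the largest member.
Conversely, if two $n$-element sets have the same largest member, any bijection
fixing it pointwise is an isomorphism. Each $U\in\UU_{\psi(n)}$ is a subset of
$[n]$, and is the largest member in the set obtained by adding to it $n-|U|$ of
the other points.
\end{proof}

This proves the ``if'' part of (c). If $\psi$ is bounded, $R_\psi$ has finite
signature, finite kernel and dimension $1$. This settles the case $k=1$ of (a)
and the bounded case of (b).

\subsection{Decomposing the series}

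We treat (a) and (b) together. In \emph{case (a)} put $d_j:=j$ for all $j$. In
\emph{case (b)} let $m\ge2$ be a period of the quasi-polynomial, and put $d_1:=1$
and $d_j:=m$ for $j\ge2$. In both cases let
$\Delta_j:=(1-Z^{d_1})\cdots(1-Z^{d_j})$.

\begin{lemma}\label{lem.decomposition}
Let $H$ be a $k$-admissible series (case (a)), or the series of an unbounded
non-decreasing function $\varphi:\N\to\N$ which is eventually a quasi-polynomial
(case (b)). Then
\begin{equation}\label{eq.decomposition}
 H=P_0+\sum_{j=1}^k\frac{P_j}{\Delta_j},\qquad
 P_0\in\Z[Z],\quad P_1,\dots,P_k\in\N[Z],\quad P_k\ne0,
\end{equation}
where in case (b) $k$ is some integer at least $2$.
\end{lemma}

\begin{proof}
In case (a), write $H=P/D_k$ and $P=\bar P+(1-Z^k)Q$, where the remainder $\bar P$
is a non-zero element of $\N[Z]$. If $k=1$ we are done. Otherwise, for every $N$,
\[
 H=\frac{Z^{k(k-1)N}\bar P}{D_k}+\frac{P'}{D_{k-1}},\qquad\text{where}\quad
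 P':=Q+\bar P\sum_{0\le i<(k-1)N}Z^{ki}.
\]
Modulo $1-Z^{k-1}$ we have $P'\equiv Q+N\bar P(1)(1+Z+\dots+Z^{k-2})$. Hence
$P'/D_{k-1}$ is $(k-1)$-admissible for large $N$, and we conclude by induction.

In case (b), the coefficients $\delta(n)$ of $(1-Z)H$ are non-negative integers.
Fix $0\le r<m$. For large $q$ we have $\delta(r+mq)=p(q)$, where the polynomial $p$
is zero or has a positive leading coefficient. For large $c$, the values
$a_0,a_1,\dots$ at $c$ of $p$ and of its iterated forward differences are thus
non-negative integers. Newton's formula gives
\[
 \sum_{q\ge c}\delta(r+mq)Z^{r+mq}=\sum_l\frac{a_lZ^{r+m(c+l)}}{(1-Z^m)^{l+1}}.
\]
Sum over $r$, restore the initial terms and divide by $1-Z$. As $\varphi$ is
unbounded, some $p$ is non-zero, so $k\ge2$.
\end{proof}

\begin{lemma}\label{lem.push}
Suppose that $\HH_\varphi$ has the form~\eqref{eq.decomposition} with $k\ge2$. For
large $t$, put $\psi(n):=\varphi(\min(n,t-1))$. Then
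\[
 \HH_\varphi=\HH_\psi+\sum_{j=2}^k\ \sum_{t\le c<t+d_j}M_{j,c}\frac{Z^c}{\Delta_j},
\]
where the $M_{j,c}$ are non-negative integers of size $O(t^{k-2})$, and some
$M_{k,c}$ is positive.
\end{lemma}

\begin{proof}
Take $t$ larger than the degrees of $(1-Z)P_0,P_1,\dots,P_k$. Successively for
$j=k,k-1,\dots,2$, apply the identity
\[
 \frac{Z^c}{\Delta_j}=\frac{Z^{c+d_j}}{\Delta_j}+\frac{Z^c}{\Delta_{j-1}}
\]
as long as there is a term $Z^c/\Delta_j$ with $c<t$. Each term yields one term over
$\Delta_j$ with exponent in $[t,t+d_j)$, and at most $t$ terms over $\Delta_{j-1}$
with exponents below $t$. This gives the assertions on the $M_{j,c}$. What remains
is $Q/(1-Z)$ with $\deg Q<t$. Its coefficients are constant from degree $t-1$ on.
They agree with $\varphi$ below $t$, since all the other terms are divisible by
$Z^t$. So $Q/(1-Z)=\HH_\psi$.
\end{proof}

\subsection{Auxiliary structures}

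Fix $k\ge2$ and let $Y:=Y_1\cup\dots\cup Y_k$, with $Y_l:=\{l\}\times\N$. An
\emph{enumeration} of a finite set is a tuple listing each of its elements once.
We define a structure $T$ on $Y$, a finite group $\Gamma$ of automorphisms of $T$,
and a class of local isomorphisms of $T$, called \emph{plain}.
\begin{itemize}
\item In case (a), $T$ is the equivalence relation with classes $Y_l$, and
 $\Gamma:=\sg_k$ acts on the first coordinate. A local isomorphism is plain if it
 keeps every point in its class.
\item In case (b), each $Y_l$ with $l\ge2$ is partitioned into $m$-element sets, the
 \emph{cells of color $l$}. For each color, $T$ has one relation, made of the
 enumerations of the cells of that color. The group $\Gamma$ is trivial, and every
 local isomorphism is plain.
\end{itemize}
In both cases $\HH_T=1/\Delta_k$. Plain maps are stable under conjugation by
$\Gamma$, and every local isomorphism of $T$ is a restriction of an element of
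$\Gamma$ followed by a plain map.

\begin{lemma}\label{lem.auxiliary}
Let $2\le j\le k$, $b\ge1$ and $1\le M\le2^b$. Let $X$ be a finite set disjoint
from $Y$, with $|X|>bd_j$. There is a structure $S$ of finite signature on
$X\cup Y$, with a distinguished relation $\alpha$, such that the following holds,
where a finite set is called \emph{active} if $\alpha$ is non-empty on it.
\begin{enumerate}[(i)]
\item Plain maps, extended by the identity on $X$, are local isomorphisms of $S$.
\item The types of the active sets have series $MZ^{2bd_j}/\Delta_j$.
\item Each of these types has a representative which does not include $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose disjoint $d_j$-element subsets $Q_1,\dots,Q_b$ of $X$. We first define a
structure $S_0$ on $X\cup Y$ and the relation $\alpha$.

In case (a), $S_0$ is an equivalence relation with $j$ classes, whose traces on $Y$
are $Y_1,\dots,Y_{j-1}$ and $Y_j\cup\dots\cup Y_k$, and such that each $Q_p$ meets
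each class once. The relation $\alpha$ consists of the enumerations of the sets
having exactly $2b$ points in each class.

In case (b), $S_0$ is defined like $T$, from the cells of $T$ of colors $2,\dots,j$
and from $Q_1,\dots,Q_b$, taken as further cells of color $j$. The relation
$\alpha$ consists of the enumerations of the unions of $2b$ distinct cells of
color $j$.

In both cases local isomorphisms of $S_0$ preserve $\alpha$, and the $S_0$-types of
the active sets have series $Z^{2bd_j}/\Delta_j$.

Put $Q_U:=\bigcup_{p\in U}Q_p$. To obtain $S$, add to $S_0$ the relation $\alpha$ and,
for each non-empty $U\in\UU_M$, the relation made of the enumerations of $Q_U$.
Property (i) is clear. For a finite set $A$, let $U(A)$ be the largest $U\in\UU_M$
with $Q_U\subseteq A$. The $S$-type of $A$ determines its $S_0$-type and $U(A)$.

Conversely, let $A$ and $A'$ have the same $S_0$-type, with $U(A)=U(A')=U$. There is
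an $S_0$-isomorphism from $A$ to $A'$ which maps each $Q_p$, $p\in U$, onto itself.
In case (a), choose a permutation of the classes matching the sizes of the traces of
$A$ and $A'$, permute each such $Q_p$ accordingly, and extend class by class. In
case (b), fix $Q_U$, match the remaining cells color by color, and match the
remaining points arbitrarily. This map is an $S$-isomorphism, because the relations
attached to members of $\UU_M$ not included in $U$ are empty on both sets.

Finally, since $|U|\le b$, each pair made of some $U\in\UU_M$ and an active
$S_0$-type is realized by the union of $Q_U$ and a subset of $Y$. This gives (ii)
and (iii).
\end{proof}

\subsection{Final step}

Let $\varphi$ be unbounded and satisfy the conditions of Theorem~\ref{thm.main}(a)
or (b). Take $t$ large and put $b:=\lceil k\log_2t\rceil$. Apply
Lemmas~\ref{lem.decomposition} and~\ref{lem.push}, and set apart one term over
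$\Delta_k$. We obtain
\begin{equation}\label{eq.target}
 \HH_\varphi=\HH_\psi+\frac{Z^s}{\Delta_k}
 +\sum_{i\in I}M_i\frac{Z^{c_i}}{\Delta_{j_i}}.
\end{equation}
Here $s\ge t$, $2\le j_i\le k$ and $1\le M_i\le2^b$. The function $\psi$ is bounded
by $2^b$, since $\varphi(t-1)=O(t^{k-1})$. The numbers $|I|$ and $|s-c_i|$ are bounded
independently of $t$. Put $f_i:=s-c_i+2bd_{j_i}$. As $b$ tends to infinity and is
$O(\log t)$, we can fix $t$ so that
\[
 f_i>bd_{j_i}\ \text{ for all }i,\qquad b+|\Gamma|\sum_{i\in I}f_i<s .
\]

Choose a set $F$ with $s$ elements, disjoint from $Y$, which is the disjoint union of
$[b]$, of sets $\Gamma\times X_i$ with $|X_i|=f_i$, and of at least one further point.
Identify $X_i$ with $\{1\}\times X_i$. The group $\Gamma$ acts on $E:=F\cup Y$: on $Y$
as before, on $\Gamma\times X_i$ by left multiplication, and trivially elsewhere. Put
$W_i:=F\setminus X_i$. Since the sets $\gamma X_i$ are non-empty and pairwise
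disjoint,
\begin{equation}\label{eq.cover}
 \gamma W_i\cup\gamma'W_{i'}=F\qquad\text{whenever }(i,\gamma)\ne(i',\gamma').
\end{equation}
Let $S_i$ and $\alpha_i$ be given by Lemma~\ref{lem.auxiliary} for $j_i$, $b$, $M_i$
and $X_i$. The structure $R$ on $E$ has the following relations:
\begin{enumerate}[(R1)]
\item those of $R_\psi$;
\item the set of enumerations $\bar u$ of $F$ and, for each relation $\rho$ of $T$,
 the set of tuples $(\bar u,\bar x)$ where $\bar u$ enumerates $F$ and
 $\bar x\in\rho$;
\item for each $i\in I$ and each relation $\rho$ of $S_i$, including $\alpha_i$,
 \[
  \widehat\rho:=\{\gamma(\bar u,\bar v,\bar x):\ \gamma\in\Gamma,\
  \bar u\text{ enumerates }W_i,\ \bar v\in\alpha_i,\ \bar x\in\rho\}.
 \]
\end{enumerate}
The signature is finite, and $\Gamma$ acts by automorphisms of $R$. Plain maps,
extended by the identity on $F$, are local isomorphisms of $R$. For (R3) this follows
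from Lemma~\ref{lem.auxiliary}(i), applied to their conjugates.

Call a finite set $A$ \emph{complete} if $F\subseteq A$. Say that it is \emph{of kind
$i$} if it is not complete and $\widehat\alpha_i$ is non-empty on it, and that it is
\emph{ordinary} in the remaining cases. These properties depend only on the type of
$A$. By~\eqref{eq.cover} they are mutually exclusive.

\medskip\noindent\textbf{Claim 1.} \emph{The ordinary types have series $\HH_\psi$.}

On an ordinary set all the relations (R2) and (R3) are empty. Moreover, every type of
$R_\psi$ has a representative in $[b]\cup Y$. Such a set misses the further points of
$F$, so it includes no $\gamma W_i$ and is ordinary.

\medskip\noindent\textbf{Claim 2.} \emph{The complete types have series
$Z^s/\Delta_k$.}

Let $B,B'\subseteq Y$ be finite. By (R2), an isomorphism from $F\cup B$ to $F\cup B'$
preserves $F$ and induces a $T$-isomorphism from $B$ to $B'$. Conversely, a
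$T$-isomorphism is composed of an element of $\Gamma$ and a plain map. It therefore
extends to an $R$-isomorphism from $F\cup B$ to $F\cup B'$.

\medskip\noindent\textbf{Claim 3.} \emph{The types of kind $i$ have series
$M_iZ^{c_i}/\Delta_{j_i}$.}

Up to the action of $\Gamma$, the sets of kind $i$ are the sets $W_i\cup B$, where
$B\subseteq X_i\cup Y$ is active in $S_i$ and does not include $X_i$. On such a set,
the relations (R2) are empty. By~\eqref{eq.cover}, so are the relations (R3) with
index other than $i$, and for a relation $\rho$ of $S_i$ the restriction of
$\widehat\rho$ is
\[
 \{\text{enumerations of }W_i\}\times(\alpha_i)_{\restriction B}\times
 \rho_{\restriction B}.
\]
The first two factors are non-empty. Hence an isomorphism from $W_i\cup B$ to
$W_i\cup B'$ preserves $W_i$ and induces an $S_i$-isomorphism from $B$ to $B'$.
Conversely, an $S_i$-isomorphism extended by the identity on $W_i$ preserves these
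products. It also preserves (R1), because $[b]\subseteq W_i$. The claim now follows
from Lemma~\ref{lem.auxiliary}(ii) and (iii), since $|W_i|+2bd_{j_i}=c_i$.

\medskip
By the three claims and~\eqref{eq.target}, $\varphi_R=\varphi$. A plain map can move
any finite subset of $Y$ away from a given point, so the kernel of $R$ is contained in
$F$. In case (a), the sets $Y_l$ and the singletons of $F$ form a monomorphic
decomposition. The dimension is $k$ by Theorem~\ref{thm.PT}, since $\HH_\varphi$ has a
pole of order $k$ at $1$. This proves the ``if'' parts of Theorem~\ref{thm.main}.
With Theorems~\ref{thm.cameron} and~\ref{thm.positive}, parts (a) and (c) are now
established.\qed

\section{Proof of Theorems~\ref{thm.main}(b) and~\ref{thm.hereditary}}
\label{sec.general}

The remaining implication of Theorem~\ref{thm.main} follows from
Theorem~\ref{thm.cameron} and the next proposition.

\begin{proposition}\label{prop.qp}
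Let $R$ be infinite, with polynomially bounded profile, and with bounded signature or
finite kernel. Then the counting function of every initial segment of $\age(R)$ is
eventually a quasi-polynomial.
\end{proposition}

By a theorem of Pouzet (\cite[Theorem~2.12]{Pou}, as formulated
in~\cite[Lemma~4.2]{PT}), such a structure has the same age as an almost
multichainable one. Replacing the infinite chain which indexes the latter by $\Q$
does not change the age. So we may assume that $E=F\cup(V\times\Q)$, with $F$ and $V$
finite, and that every strictly increasing partial map of $\Q$, acting on the second
coordinate and fixing $F$ pointwise, gives a local isomorphism.

The \emph{columns} of a finite set $A$ are its non-empty traces $a\times\{q\}$ on the
sets $V\times\{q\}$. We call $a$ the \emph{letter} and $q$ the \emph{position} of the
column. Let $\Sigma$ be the set of non-empty subsets of $V$. Read by increasing
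position, the letters form a word over $\Sigma$. This word and $A\cap F$ determine the
type of $A$. The \emph{content} of $A$ is the element of $\{0,1\}^F\times\N^\Sigma$
recording $A\cap F$ and the number of occurrences of each letter.

\subsection{Preliminary steps}

The first proof is modeled on Levi's lemma for partially commutative monoids.

\begin{lemma}\label{lem.commute}
Sets with the same content have the same type.
\end{lemma}

\begin{proof}
There are finitely many bijections between two finite sets. It is thus enough to treat
each reduct of $R$ to finitely many relations, and we assume that all arities are at
most $r$.

Put $J:=V\times(0,1)$. Call a bijection between finite subsets of $J$ \emph{neutral}
if its extension by the identity on $E\setminus J$ is a local isomorphism. Neutral maps
are closed under composition, inversion and restriction, and they include the maps
given by increasing partial maps of $(0,1)$. Let $\mathcal M$ be the set of classes
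$\langle A\rangle$ of finite subsets of $J$ under neutral bijections.

Write $A<B$ if all positions of $A$ precede all positions of $B$. If $A<B$ and $A'<B'$,
and $f:A\to A'$ and $g:B\to B'$ are neutral, then $f\cup g$ is neutral. To see this,
assume, as we may, that the positions of $A$ and $A'$ are below $1/2$, and those of $B$
and $B'$ above. Shifting all positions above $1/2$ by $1$ moves $B$ out of $J$, which
shows that $f\cup\id_B$ is neutral. Symmetrically, so is $\id_{A'}\cup g$. Thus the rule
$\langle A\rangle\langle B\rangle:=\langle A\cup B\rangle$, for $A<B$, makes $\mathcal M$ a
monoid, graded by size.

Let $C$ be the union of $F$ and of $r$ full columns on each side of $J$. Since arities
are at most $r$, a map $f$ is neutral as soon as $f\cup\id_C$ is a local isomorphism.
Hence $\mathcal M$ has at most $(n+|C|)^{|C|}\varphi_R(n+|C|)$ elements of size $n$. This
number is polynomially bounded.

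The monoid is generated by its \emph{irreducible} elements, the non-empty classes which
are not products of two non-empty classes. Let $x\ne y$ be irreducible. For large $n$,
two of the $2^n$ words of length $n$ in $x$ and $y$ have the same product. Represent
their factors by sets $A_1<\dots<A_n$ and $A'_1<\dots<A'_n$, and let $f$ be a neutral
bijection between the two unions. We have
$\langle A_i\rangle=\prod_l\langle f(A_i)\cap A'_l\rangle$, so $f(A_i)$ lies in a single
$A'_l$. The same holds for $f^{-1}$. Therefore $f(A_i)=A'_{\pi(i)}$ for a permutation
$\pi$. As the two words differ, $\pi$ reverses the order of some occurrence of $x$ and
some occurrence of $y$. Restricting $f$ to these two factors gives $xy=yx$.

So $\mathcal M$ is commutative. Any finite set can be moved into $F\cup J$ by an
increasing map, and the lemma follows.
\end{proof}

Let $a\times\{q\}$ be a column of $A$ and let $\emptyset\ne a'\subsetneq a$. The
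\emph{splitting} of this column along $a'$ moves $a'\times\{q\}$ to $a'\times\{q'\}$, where
$q'>q$ precedes all later positions of $A$, and fixes the other points. We call $A$
\emph{unsplittable} if no splitting is a local isomorphism. The \emph{defect} of a local
isomorphism $f:A\to A'$ is the number of points of $A$ outside the columns which $f$ maps
onto columns of $A'$.

\begin{lemma}\label{lem.defect}
The defects of the isomorphisms between unsplittable sets are bounded.
\end{lemma}

\begin{proof}
Given $F'\subseteq F$ and $\emptyset\ne a'\subsetneq a$, call a pair of words $(u,v)$ an
\emph{obstruction} if, in a set with trace $F'$ on $F$ and word $uav$, splitting the
displayed column along $a'$ is not a local isomorphism. Obstructions form a final segment
for the subword order on pairs. By Higman's lemma~\cite{Hig} there is $r$ such that, for
all $F'$, $a$ and $a'$, the words in the minimal obstructions have length at most $r$.

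Let $f:A\to A'$ be an isomorphism between unsplittable sets. Call a column of $A$
\emph{broken} if its image misses $F$ and meets at least two columns of $A'$.

\medskip\noindent\textbf{Claim.} \emph{The number of broken columns is at most a constant
$\beta$ depending only on $R$.}

Otherwise, for arbitrarily large $N$, we can find such an $f$ with $N$ broken columns, at
positions $q_1<\dots<q_N$, which have the same letter $a$ and the same subwords of length
at most $r$ to their right. For each $a'$, splitting the first of them fails. So there is
a minimal obstruction $(u,v)$ with $u$ occurring before $q_1$ and $v$ after $q_1$, hence
also after $q_N$. Let $C\subseteq A$ consist of $A\cap F$ and of columns forming one such
pair of occurrences for each $a'$. The size of $C$ is bounded in terms of $R$. By
construction, for $q_1\le q<q'\le q_N$ and $\emptyset\ne a'\subsetneq a$,
\begin{equation}\label{eq.nosplit}
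 \begin{gathered}
 \text{the map $g$ on $C\cup(a\times\{q\})$ which moves $a'\times\{q\}$ to $a'\times\{q'\}$}\\
 \text{and fixes the other points is not a local isomorphism.}
 \end{gathered}
\end{equation}

For each of the $N$ columns, list in increasing order the positions met by its image.
Record how these compare with the positions of $f(C)$. Record also, for each $w\in a$, the
$V$-coordinate of $f(w,q_i)$ and the rank of its position in the list. The number of
possible records is bounded. So for large $N$ two of the columns, at positions $q<q'$,
have the same record. Let $p_1<\dots<p_l$ and $p'_1<\dots<p'_l$ be their lists; here
$l\ge2$. At least one of the sequences
\[
 (p'_1,p_2,\dots,p_l),\qquad(p_1,p'_2,\dots,p'_l)
\]
is strictly increasing. Call it $(p^*_1,\dots,p^*_l)$. Let $a'$ be the set of $w\in a$ of
rank $1$ in the first case, and of rank greater than $1$ in the second.

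The corresponding map $g$ has its range in $A$. The map $fgf^{-1}$ is given by the map on
positions which fixes those of $f(C)$ and sends each $p_h$ to $p_h^*$. Since the records
agree, this map on positions is well defined and strictly increasing. Hence $g$ is a local
isomorphism. This contradicts~\eqref{eq.nosplit} and proves the claim.

\medskip
Thus all but $\beta+|F|$ columns of $A$ are mapped into a column of $A'$, and likewise for
$f^{-1}$. If $f$ maps a column $X$ into a column $X'$ and $f^{-1}$ maps $X'$ into a column,
then $f(X)=X'$. So the defect is at most $|F|+2|V|(\beta+|F|)$.
\end{proof}

\subsection{Final step}

Call a subset of $\N^p$ \emph{definable} if it is first-order definable in $(\N,+)$. Initial
segments are definable, by Dickson's lemma. A definable set is a finite disjoint union of
sets $v_0+\N v_1+\dots+\N v_l$, with all $v_i\in\N^p$ and $v_1,\dots,v_l$ linearly
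independent~\cite{GS,ES}. Consequently, the number of its points at which a linear form with
positive integer coefficients takes the value $n$ is eventually a quasi-polynomial.

\begin{proof}[Proof of Proposition~\ref{prop.qp}]
Let $d\ge|F|+|V|$ be a bound given by Lemma~\ref{lem.defect}. For contents $x$ and $y$, write
$x\sim y$ if there is an isomorphism of defect at most $d$ from a set of content $x$ to a set
of content $y$.

This relation is definable. Indeed, for such an isomorphism let $m_{aa'}$ be the number of
columns with letter $a$ mapped onto columns with letter $a'$. Let $x_0$ and $y_0$ be the
contents of what remains of the domain and of the range. There are finitely many possible
pairs $(x_0,y_0)$. For each of them, the matrices $(m_{aa'})$ which occur form an initial
segment of $\N^{\Sigma\times\Sigma}$, since one may delete a matched column together with its
image. Finally, $x$ and $y$ are obtained from $x_0$ and $y_0$ by adding the row sums and the
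column sums of the matrix.

Let $L$ be the definable set of contents $x$ such that no $y$ with $x\sim y$ has more columns
than $x$. By Lemma~\ref{lem.commute}, each content has a well defined type, and $\sim$
preserves types. So every type has a content in $L$, namely any of its contents with the most
columns. A splitting increases the number of columns and has defect at most $d$. Hence the
sets with content in $L$ are unsplittable. By Lemma~\ref{lem.defect}, two members of $L$ have
the same type if and only if they are related by $\sim$.

The lexicographically least members of the $\sim$-classes of $L$ thus form a definable set
containing exactly one content of each type. The contents whose type lies in a given initial
segment of $\age(R)$ form an initial segment, which is definable too. It remains to count the
intersection of these two sets by size, which is a linear form with positive integer
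coefficients in the content.
\end{proof}

The proof of Theorem~\ref{thm.main} is complete.

\begin{proof}[Proof of Corollary~\ref{cor.eventual}]
The conditions are necessary by Theorems~\ref{thm.cameron} and~\ref{thm.positive} and
Proposition~\ref{prop.qp}. Conversely, in both cases $\varphi$ is polynomially bounded and,
eventually, positive and non-decreasing; in case (a) this follows
from~\eqref{eq.decomposition}. Replace by $1$ its values below a large $n_0$, and apply
Theorem~\ref{thm.main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.hereditary}]
Let $\CC$ be an infinite hereditary class of finite signature with polynomially bounded profile
$\varphi$. Clearly $\varphi(0)=1$ and $\varphi$ never vanishes. By~\cite[Theorem~0.1]{PT}, $\CC$
is a finite union of ages $\age(R_i)$. It is thus an initial segment of the age of the disjoint
union of the $R_i$, whose profile is polynomially bounded. By Proposition~\ref{prop.qp},
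$\varphi$ is eventually a quasi-polynomial. For large $n$, only the infinite $R_i$ contribute
types of size $n$. The linear map of Theorem~\ref{thm.cameron}, defined on $\CC$, is then
injective, because it is injective on each of their ages. So $\varphi$ is eventually
non-decreasing.

Conversely, given $\varphi$, Theorem~\ref{thm.main} provides a structure $R$ of finite signature
whose profile is $1$ below some $n_0$ and $\varphi$ from $n_0$ on. For each $1\le n<n_0$, add
$\varphi(n)-1$ new $n$-ary relation symbols, empty in $R$. For each of them, add to $\age(R)$ the
structure obtained from the $n$-element restriction of $R$ by making that symbol hold on all
enumerations of the domain. Its proper restrictions lie in $\age(R)$. The resulting class is
hereditary and has profile $\varphi$.
\end{proof}

\section{Proof of Proposition~\ref{prop.optimal}}\label{sec.optimal}

By Theorem~\ref{thm.cameron}, it suffices to show that $\varphi_R(n)=\varphi_R(2n)$ implies
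$\varphi_R(2n)\le2^n$. Choose a finite set $F$ containing a representative of each type of size
$2n$. By Ramsey's theorem there is an infinite set $Y\subseteq E\setminus F$ such that, for
$m\in\{n,2n\}$, the type of an $m$-element subset of $F\cup Y$ depends only on its trace $S$ on
$F$. Denote this type by $\tau_m(S)$.

The map of Theorem~\ref{thm.cameron} from size $n$ to size $2n$ is now bijective. For a type
$\sigma$ of size $2n$, let $u_\sigma$ be the preimage of the indicator function of $\sigma$. The
polynomial
\[
 p_\sigma:=\sum_{S\subseteq F,\ |S|\le n}u_\sigma(\tau_n(S))
 \binom{2n-\sum_{x\in F}z_x}{n-|S|}\prod_{x\in S}z_x
\]
has degree at most $n$. At the characteristic vector of a set $S'\subseteq F$ with $|S'|\le2n$, it
takes the value $1$ if $\tau_{2n}(S')=\sigma$, and $0$ otherwise. By the choice of $F$, it is not
identically zero on the cube $\{0,1\}^F$.

For $\sigma\ne\sigma'$, the product $p_\sigma p_{\sigma'}$ has degree at most $2n$ and vanishes at
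all points of the cube with at most $2n$ ones. By M\"obius inversion its multilinear reduction is
zero, so it vanishes on the whole cube. The $p_\sigma$ therefore have pairwise disjoint supports in
the cube.

Each support has at least $2^{|F|-n}$ points, by the classical argument for Reed--Muller codes:
choose a monomial of maximal degree in the multilinear reduction, and note that every assignment of
the other variables leaves a non-zero function. So there are at most $2^n$ types $\sigma$.\qed

\appendix
\section{Examples}\label{sec.examples}

\begin{example}\label{ex.excluded}
For $k=2$, the sums~\eqref{eq.sums} are the eventual increments of $\varphi$ at even and at odd
integers, so their non-negativity is just monotonicity. For $k=3$, consider
\[
 \frac{1+Z-Z^2}{D_3}=\frac1{(1-Z)(1-Z^3)}+\frac Z{D_3},
\]
with coefficients $1,2,2,4,5,6,8,10,11,\dots$. This sequence is non-decreasing and satisfies the
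conclusion of Theorem~\ref{thm.PT}. It is even the Hilbert function of a finitely generated module
over the symmetric polynomials in three variables. But it is not $3$-admissible. So it does not
agree, even eventually, with the profile of a structure having a finite monomorphic decomposition.
By Theorem~\ref{thm.main}(b), it is exactly the profile of some structure of finite signature.
\end{example}

\begin{example}
Every integer-valued polynomial of degree $k-1$ with positive leading coefficient is eventually the
profile of a structure of dimension $k$. Indeed, its numerator $P$ is a multiple of
$1+Z+\dots+Z^{k-1}$, so all the sums~\eqref{eq.sums} equal $P(1)/k>0$. The individual coefficients
of $P$ may be negative. This happens for the series $(1-Z+2Z^2-Z^3)/(1-Z)^3$ of a permutation
groupoid in the appendix of~\cite{PT}, where the three sums equal $2$.
\end{example}

\begin{example}
In dimension $k$ we have $\varphi_R(n)\sim an^{k-1}$ with $a=P(1)/(k!\,(k-1)!)$. Taking $P$ constant
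in Corollary~\ref{cor.eventual} shows that every positive integer multiple of $1/(k!\,(k-1)!)$
occurs. If all components are infinite, only $O(n^{k-2})$ types of size $n$ lie outside
$\mathcal F_d(R)$, so $a=1/(|G|\,(k-1)!)$ with $G$ as in Lemma~\ref{lem.full}. For general structures
of finite signature and $k\ge2$, every positive rational $a$ occurs, since
$\lfloor an^{k-1}\rfloor$ is a non-decreasing quasi-polynomial.
\end{example}

\end{document}
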